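\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\Comp{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\hh{\mathfrak{h}}
\newcommand\cc{\mathfrak{c}}
\newcommand\bH{\mathbf{H}}
\newcommand\bU{\mathbf{U}}
\newcommand\bB{\mathbf{B}}
\newcommand\bS{\mathbf{S}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\gr{\operatorname{gr}}
\newcommand\End{\operatorname{End}}
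\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ell{\operatorname{Ell}}

\title{Parking Spaces and Haiman's Conjecture\\ for Quaternionic Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W$ be an irreducible finite quaternionic (equivalently, symplectic) reflection group of rank $n$ with $N$ reflections, and put $g=2N/n$. We prove that the coinvariant ring of $W$ has a quotient of dimension $(g+1)^n$ which comes from a simple module over a symplectic reflection algebra. This is Haiman's conjecture on diagonal coinvariants, in the general form proposed by Cartaya and Griffeth. For every $k$ prime to $2N|W|$ we also construct a parking space of dimension $k^n$. It is the only finite-dimensional simple module over a suitable symplectic reflection algebra, and we give a product formula for its character. The proofs use neither a classification nor category $\OO$.
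\end{abstract}

\section{Introduction}

\subsection{Background}

For a complex reflection group $W\subset \operatorname{GL}(\hh)$, the class functions
$$
\varphi_k(w)=k^{\dim \hh^w}
$$
generalize the character of the symmetric group acting on parking functions. Ito and Okada \cite{IO} found, case by case, all $k$ for which $\varphi_k$ is a character. They asked for classification-free explanations and for constructions of the modules. Stack and Williams \cite{SW} have recently realized the graded modules of \cite{IO} as quotients of $\Comp[\hh]$ by systems of parameters.

Much of the interest in these modules comes from the ring of diagonal coinvariants, the quotient of $\Comp[\hh\oplus\hh^*]$ by the invariants of positive degree. Haiman \cite{Haiman} conjectured that, for a real group of rank $n$ and Coxeter number $h$, this ring has a natural quotient of dimension $(h+1)^n$. Gordon \cite{Gordon} proved the conjecture by means of a simple module over the rational Cherednik algebra. Simple modules of dimension $k^n$ for other $k$ were constructed by Berest--Etingof--Ginzburg \cite{BEG} and Gordon--Griffeth \cite{GG}. Griffeth \cite{Griffeth} extended Gordon's theorem to complex groups, with $h$ replaced by $2N/n$, where $N$ is the number of reflections.

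Haiman's conjecture refers only to the symplectic vector space $\hh\oplus\hh^*$, so it belongs to the following setting.

\begin{definition}
Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n$. An element $s\in\Sp(V)$ of finite order is a \emph{reflection} if $1-s$ has rank $2$. A \emph{quaternionic reflection group} of rank $n$ is a nontrivial finite subgroup $W\subset\Sp(V)$ generated by reflections. It is \emph{irreducible} if $V$ has no nonzero proper $W$-stable symplectic subspace. Its \emph{coinvariant ring} is $\Comp[V]/(\Comp[V]^W_+)$.
\end{definition}

The name refers to the fact that $V$ has a $W$-invariant structure of quaternionic Hermitian space. These groups were classified by Cohen \cite{Cohen}. They include the complex reflection groups, acting on $\hh\oplus\hh^*$, and the finite subgroups of $\operatorname{SL}_2(\Comp)$.

\begin{conjecture}[Cartaya--Griffeth \cite{CG}]
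\label{conj:CG}
Let $W$ be an irreducible quaternionic reflection group of rank $n$ with $N$ reflections, and put $g=2N/n$. Then the coinvariant ring of $W$ has a quotient of dimension $(g+1)^n$ arising from a simple module over a symplectic reflection algebra.
\end{conjecture}

Cartaya and Griffeth proved this for $n\ge 6$, a range in which only complex groups and subgroups of wreath products occur. To our knowledge the general case has remained open. The difficulty is that $V$ need not have a $W$-stable Lagrangian subspace. There is then no polynomial representation, no category $\OO$ and no Hecke algebra, and these are the tools of \cite{Gordon,BEG,GG,Griffeth}. For wreath products they can be replaced by quivers and deformation theory \cite{EM,BL}, but a general group has no quiver description.

\subsection{Main Theorem}

From now on $W\subset \Sp(V)$ is an irreducible quaternionic reflection group of rank $n$. Let $S$ be its set of reflections, and let $N^*$ be the number of distinct subspaces $V^s$ with $s\in S$. We put
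$$
N=|S|,\qquad g=\frac{2N}{n},\qquad h=\frac{N+N^*}{n}.
$$
For $s\in S$, let $\pi_s$ be the projection onto $\im(1-s)$ along $V^s$. Let $\cc$ be the space of conjugation-invariant functions $c:S\to\Comp$. The \emph{symplectic reflection algebra} $H_c$ of Etingof--Ginzburg \cite{EG} is the quotient of $T(V)\rtimes W$ by the relations
\begin{equation}
\label{eq:relation}
xy-yx=\omega(x,y)-\sum_{s\in S}c(s)\,\omega(\pi_sx,\pi_sy)\,s
\qquad(x,y\in V).
\end{equation}

\begin{definition}
Let $e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$ be the eigenvalues of $w\in W$, where $0\le\theta_j\le\pi$, and put $d(w)=\frac12\dim V^w$. For a positive integer $k$ prime to $2|W|$, we define
$$
u_k(w)=\prod_{\theta_j\ne0}\frac{\sin(k\theta_j/2)}{\sin(\theta_j/2)},
\qquad
\chi_k(w)=k^{d(w)}u_k(w),
\qquad
c_k(s)=\frac{n}{N}\cdot\frac{k}{u_k(s)}.
$$
\end{definition}

The numbers $u_k(w)$ are cyclotomic units and depend only on $k$ modulo $2|W|$. Note that $c_1$ is the constant function $n/N$. If $k\equiv1 \bmod 2|W|$, then $\chi_k(w)=k^{d(w)}$, which for a complex group is $\varphi_k(w)$.

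\begin{theorem}
\label{thm:main}
Let $W$ be an irreducible quaternionic reflection group.
\begin{enumerate}
\item[(A)]
For the constant function $c=-2-n/N$, the algebra $H_c$ has exactly one finite-dimensional simple module $L$. We have
$$
\dim L=(g+1)^n,\qquad \dim L^W=1,
$$
and $L$ has a filtration such that $\gr L$ is a $W$-equivariant graded quotient of the coinvariant ring. Thus Conjecture~\ref{conj:CG} holds.
\item[(B)]
For every positive integer $k$ prime to $2N|W|$, the algebra $H_{c_k}$ has exactly one finite-dimensional simple module $L_k$. Its character as a $W$-module is $\chi_k$. In particular $\dim L_k=k^n$.
\item[(C)]
Put $\delta(s)=2n-\tr_V(s)$. For every $m\in\Int$, the algebra $H_{c_1+m\delta}$ has exactly one finite-dimensional simple module, and its dimension is $|1+2mh|^n$.
\end{enumerate}
\end{theorem}

We regard the modules in (B) and (C) as the rational and Fuss parking spaces of $W$. Part (A) does not identify the character of $L$ in general. It does so in combination with (B) when the two parameters coincide, which gives the following corollary.

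\begin{corollary}
\label{cor:character}
Suppose that all reflections have order $2$, that $g\equiv2\bmod4$, and that $g+1$ is prime to $N|W|$. Then $L\cong L_{g+1}$, so the quotient of the coinvariant ring in (A) has character $\chi_{g+1}$.
\end{corollary}

Table~\ref{tab:primitive} lists the primitive groups of rank at least $3$ in \cite{Cohen} that are not complex. The corollary applies to all of them except $S_2$.

\begin{table}[htbp]
\caption{Theorem~\ref{thm:main} (A) for the primitive groups of rank at least $3$}
\label{tab:primitive}
$$
\begin{array}{c|ccccccc}
W & Q & R & S_1 & S_2 & S_3 & T & U\\
\hline
n & 3&3&4&4&4&4&5\\
N & 63&315&36&72&180&180&165\\
\dim L & 43^3&211^3&19^4&37^4&91^4&91^4&67^5
\end{array}
$$
\end{table}

\subsection{Strategy of proof}

The starting point is that $w\mapsto k^{d(w)}$, whether or not it is a character, extends to a trace on a symplectic reflection algebra for every complex number $k$. At $k=1$ this trace is the character of a one-dimensional module. We move away from that module in two ways.

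The first way uses symmetries of the spherical subalgebra. Such a symmetry induces an isomorphism between spaces of traces, and this isomorphism preserves the virtual characters of finite-dimensional modules. The dimension of the transferred module is a polynomial of degree $n$ in the parameter. We find its leading term and show that it has a zero of order $n$, which determines it. This proves (A) and (C). Moving the one-dimensional module by an isomorphism of spherical subalgebras is an idea of \cite{BEG,Gordon,Griffeth}. What is new is a way to compute the result without category $\OO$.

The second way is reduction modulo a prime $p$. The Weyl algebra in characteristic $p$ has a simple module of dimension $p^n$, and we lift it to $H_{c_p}$ in characteristic $0$. This is a mixed-characteristic form of the deformation argument of Etingof--Montarani \cite{EM}. It proves (B) for prime $k$. The first method and Dirichlet's theorem then give the remaining $k$.

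\subsection{Organization}

Section~2 describes the traces of $H_c$ and states the results that we quote. Section~3 constructs the transfer map. Parts (A) and (C) of Theorem~\ref{thm:main} are proved in Section~4, and part (B) in Section~5. Section~6 contains a numerical check and some problems.

\subsection{Notations}

An element $w\in W$ is \emph{elliptic} if $V^w=0$, and $\Ell$ is a set of representatives of the elliptic conjugacy classes. We write $e=|W|^{-1}\sum_{w\in W} w$. A \emph{trace} on an algebra is a linear form that vanishes on commutators. The character of a finite-dimensional module $M$ is the trace $\tr_M$.

\section{Preliminaries}

This section begins with two identities about fixed spaces. We then determine all traces and recall the symmetries of the parameter.

\subsection{Fixed spaces}

Fix an invariant quaternionic Hermitian structure on $V$ compatible with $\omega$. Then $V^w$ and $\im(1-w)$ are orthogonal quaternionic subspaces, and irreducibility means that $\omega$ spans $(\Lambda^2V^*)^W$. Let $P_w$ be the orthogonal projection onto $V^w$. We put
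$$
\ell(c)=\frac1n\sum_{s\in S}c(s),\qquad
\gamma(s,w)=\frac12\tr(\pi_sP_w),\qquad
D(w)=\prod_{\theta_j\neq0}2\sin\frac{\theta_j}{2}.
$$
Thus $\gamma(s,w)\ge0$, with equality exactly when $V^w\subset V^s$. Also $D(w)^2$ is the determinant of $1-w$ on $\im(1-w)$.

The skew form $\sum_s c(s)\omega(\pi_sx,\pi_sy)$ is invariant, so it is a multiple of $\omega$. Comparing traces, we get
\begin{equation}
\label{eq:frame}
\sum_{s\in S}c(s)\pi_s=\ell(c)\operatorname{id}_V,
\qquad
\sum_{s\in S}c(s)\gamma(s,w)=\ell(c)\,d(w).
\end{equation}

\begin{lemma}
\label{lem:fixed}
If $\gamma(s,w)\ne0$, then $d(sw)=d(w)-1$ and
$$
D(sw)=\gamma(s,w)D(s)D(w).
$$
\end{lemma}

\begin{proof}
Put $I=\im(1-s)$ and $Y=\im(1-w)$. The quaternionic line $I$ is not contained in $Y$, so $I\cap Y=0$. If $swx=x$, then $wx-x=s^{-1}x-x$ lies in $I\cap Y$. Hence $V^{sw}=V^s\cap V^w$, which gives the first assertion.

We have $\im(1-sw)=I\oplus Y=X\oplus Y$, where $X=P_wI$ is a quaternionic line. On this space $\det s=1$, so
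$$
D(sw)^2=\det\big((s^{-1}-1)+(1-w)\big).
$$
The first summand has rank $2$, and the second kills $X$ and preserves $Y$. Expanding the determinant in a basis adapted to $X\oplus Y$, we obtain
$$
D(sw)^2=\det{}_X\big(P_w(s^{-1}-1)\big)\,D(w)^2
=\det{}_X(P_w\pi_s)\,D(s)^2D(w)^2 .
$$
On the line $X$, the quaternionic Hermitian operator $P_w\pi_s$ is the real scalar $\gamma(s,w)$. Now take square roots.
\end{proof}

By (\ref{eq:frame}) and Lemma~\ref{lem:fixed}, if $d(w)>0$ then $d(sw)=d(w)-1$ for some $s$. So $d$ takes every value from $0$ to $n$.

\begin{lemma}
\label{lem:Galois}
Let $k$ be prime to $2|W|$, and put $a_k=c_k/k$. Then
$$
\sum_{s\in S}a_k(s)\gamma(s,w)u_k(sw)=d(w)u_k(w)\qquad(w\in W).
$$
\end{lemma}

\begin{proof}
Let $z\mapsto z^{(k)}$ be the automorphism of the field of $4|W|$-th roots of unity that raises these roots to the $k$-th power, and put $\varepsilon=(-1)^{(k-1)/2}$. It sends $\sin(\theta_j/2)$ to $\varepsilon\sin(k\theta_j/2)$. Hence
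$$
u_k(w)=\varepsilon^{n-d(w)}D(w)^{(k)}/D(w).
$$
Lemma~\ref{lem:fixed} now gives
$$
\gamma(s,w)\,u_k(sw)=\gamma(s,w)^{(k)}\,u_k(s)\,u_k(w),
$$
and this also holds when $\gamma(s,w)=0$. Multiply by $a_k(s)$ and sum over $s$. The result follows because $\sum_s\gamma(s,w)=Nd(w)/n$ is rational.
\end{proof}

\subsection{Traces}

Let $R=\Comp[\cc]$, and let $\bH$ be the $R$-algebra defined by (\ref{eq:relation}) with $c$ indeterminate. By the PBW theorem \cite{EG}, the filtration by degree in $V$ has $\gr\bH=R\otimes\Sym(V)\rtimes W$. Put $K=\bH/[\bH,\bH]$, and write $[x]$ for the class of $x$ in $K$.

The next proposition is essentially due to Konstein--Tyutin \cite{KT}; see also \cite{EG}. We include a short proof.

\begin{prop}
\label{prop:cocenter}
\begin{enumerate}
\item[(1)]
For $w\in W$ we have
\begin{equation}
\label{eq:ground}
d(w)[w]=\sum_{s\in S}c(s)\gamma(s,w)[sw].
\end{equation}
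\item[(2)]
The $R$-module $K$ is free with basis $\{[w]:w\in\Ell\}$.
\item[(3)]
For $v\in W$ we have $[v]=\sum_{w\in\Ell}p_{v,w}(c)[w]$, where each $p_{v,w}$ is homogeneous of degree $d(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $x,y\in V^w$, then $(xy-yx)w$ is the commutator of $x$ and $yw$. Apply (\ref{eq:relation}) and sum over the pairs $(x,y)$ of a symplectic basis of $V^w$. This gives (1), and (3) follows by induction from Lemma~\ref{lem:fixed}.

For (2), we first show that $[fw]$ lies in the span of the elliptic classes whenever $f$ is a product of $j$ elements of $V$. We use induction on $j$, and for fixed $j$ on $d(w)$. Modulo terms of smaller degree the factors commute, and we may assume that each lies in $V^w$ or in $\im(1-w)$. If $f=((1-w)x)f'$, then $fw$ is the commutator of $x$ and $f'w$, up to terms of smaller degree.

So assume that all factors lie in $V^w$. If $V^w=0$, then $j=0$ and we are done. Otherwise fix a nonzero $x\in V^w$. The derivation of $\Sym(V^w)$ extending $\omega(x,\cdot)$ is surjective. Hence there is a polynomial $f'$ of degree $j+1$ in elements of $V^w$ such that
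$$
x(f'w)-(f'w)x=fw+\sum_s f_s\,sw+(\text{terms of degree}<j),
$$
where $f_s$ has degree $j$. Only reflections with $\gamma(s,w)\ne0$ occur in the sum, and for these $d(sw)<d(w)$. This completes the induction.

It remains to prove independence. The algebra $H_0$ is the crossed product of the Weyl algebra with $W$. By \cite{AFLS}, its Hochschild homology satisfies $HH_1(H_0)=0$ and $\dim HH_0(H_0)=|\Ell|$. So the elliptic classes are a basis of $HH_0(H_0)$. Suppose that $\sum r_w[w]=0$ is a nontrivial relation in $K$. Restrict it to a line through $0\in\cc$, with coordinate $\kappa$, on which some $r_w$ is nonzero. In the long exact sequence of Hochschild homology over $\Comp[\kappa]$, the vanishing of $HH_1(H_0)$ shows that $\kappa$ acts injectively on $K\otimes_R\Comp[\kappa]$. We may therefore divide the relation by the largest possible power of $\kappa$ and put $\kappa=0$. This gives a nontrivial relation in $HH_0(H_0)$, a contradiction.
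\end{proof}

Thus a trace on $H_c$ is determined by its values on the elliptic elements, and these values may be any class function. Its other values on $W$ are given by (\ref{eq:ground}). From (\ref{eq:frame}) and Lemma~\ref{lem:Galois} we obtain two families.

\begin{corollary}
\label{cor:traces}
The function $w\mapsto\ell(c)^{d(w)}$ extends to a trace on $H_c$ for every $c\in\cc$. The function $w\mapsto\kappa^{d(w)}u_k(w)$ extends to a trace on $H_{\kappa a_k}$ for every $\kappa\in\Comp$.
\end{corollary}

\subsection{Symmetries of the parameter}

Let $F$ be the field of fractions of $R$; a subscript $F$ denotes extension of scalars. The \emph{spherical subalgebra} $\bU=e\bH e$ is a Noetherian domain. For an affine automorphism $\sigma$ of $\cc$, let $\bH^\sigma$ be the $R$-algebra defined by (\ref{eq:relation}) with $\sigma(c)$ in place of $c$. We define $\bU^\sigma$ and $K^\sigma$ in the same way.

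\begin{definition}
We call $\sigma$ \emph{admissible} if there is an $R$-linear Morita context between $\bU^\sigma$ and $\bU$ with the following two properties. Its bimodules ${}_{\bU^\sigma}\bS_{\bU}$ and ${}_{\bU}\bS^-_{\bU^\sigma}$ are finitely generated as right modules. Its two pairings are nonzero.
\end{definition}

For a subspace $X=V^s$, the pointwise stabilizer $\Gamma_X$ is a finite subgroup of $\operatorname{SL}_2(\Comp)$. The McKay correspondence attaches to it a simply laced root system, whose simple roots are indexed by the nontrivial irreducible characters $\eta$ of $\Gamma_X$. Following \cite{CBH}, let $\lambda_X(c)$ be the weight whose coordinates in the basis of fundamental weights are
$$
\lambda_X(c)_\eta=\frac1{|\Gamma_X|}\Big(\eta(1)-\sum_{s\in\Gamma_X\setminus\{1\}}c(s)\eta(s)\Big).
$$
Building on work of Namikawa \cite{Namikawa}, Losev \cite[Section~3]{Lo2} identified $\bU$ with the universal filtered quantization of $V/W$, the period being $c\mapsto(\lambda_X(c))_X$. We quote the following results.

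\begin{theorem}[Losev]
\label{thm:Losev}
\begin{enumerate}
\item[(1)]
The algebra $\bH_F$ is simple.
\item[(2)]
Suppose that $\sigma$ acts on each $\lambda_X$ by an element of the Weyl group that commutes with the diagram automorphisms induced by the normalizer of $\Gamma_X$. Then $\bU^\sigma\cong\bU$ as $R$-algebras.
\item[(3)]
Suppose that $\sigma$ is a translation which moves each $\lambda_X$ by an element of the root lattice. Then $\sigma$ is admissible.
\end{enumerate}
\end{theorem}

Part (1) is the simplicity of $H_c$ for very general $c$ \cite[Section~4.2]{Lo1}, combined with generic freeness. Part (2) is the action of the Namikawa Weyl group on the universal quantization \cite[Section~3]{Lo2}. Part (3) is the existence of translation bimodules \cite{Lo3,Lo4}, constructed for symplectic resolutions in \cite{BPW}. In that construction, the translation is the Chern class of an integral combination of exceptional divisors on the smooth locus of a $\Rat$-factorial terminalization of $V/W$. This line bundle and its inverse quantize to mutually inverse sheaves of bimodules, whose global sections are $\bS$ and $\bS^-$. The proof of Theorem~\ref{thm:main} (A) does not use part (3).

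\begin{corollary}
\label{cor:admissible}
\begin{enumerate}
\item[(1)]
Define $\rho(c)(s)=-2-c(s^{-1})$. Then $\bU^\rho\cong\bU$; in particular $\rho$ is admissible.
\item[(2)]
Let $\nu\in\cc$. Suppose that, for each $X$, the function $\nu(s)/D(s)^2$ on $\Gamma_X\setminus\{1\}$ extends to a virtual character $\xi$ of $\Gamma_X$. Then $c\mapsto c+\nu$ is admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For nontrivial $\eta$ we have $\sum_{s\ne1}\eta(s)=-\eta(1)$. Hence $\lambda_X(\rho(c))_\eta=-\lambda_X(c)_{\bar\eta}$. Duality of characters is the opposition involution of the McKay diagram. So $\rho$ acts on $\lambda_X$ by the longest element of the Weyl group, which commutes with every diagram automorphism.

(2) On $\Gamma_X\setminus\{1\}$ we have $D(s)^2=2-\chi(s)$, where $\chi$ is the character of the defining two-dimensional representation. So the translation changes $\lambda_X(c)_\eta$ by $-\langle(2-\chi)\bar\xi,\eta\rangle$. Multiplication by $2-\chi$ is given by the affine Cartan matrix, and therefore this change lies in the root lattice.
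\end{proof}

\section{Transfer of finite-dimensional modules}

Here we show that an admissible map carries characters to characters, and we compute its effect on dimensions. Let $G_c$ be the group of traces on $H_c$ generated by the characters of finite-dimensional modules. The characters of the finite-dimensional simple modules are linearly independent, so they form a $\Int$-basis of $G_c$. For a trace $T$ on $H_c$, we put
$$
q(T)=\frac1{|W|}\sum_{w\in W}\det{}_V(1-w)\,T(w)\,T(w^{-1}).
$$

\begin{theorem}
\label{thm:transfer}
Let $\sigma$ be admissible, and put $c_*=\sigma^{-1}(0)$. There is an isomorphism of $R$-modules $\Phi:K^\sigma\to K$ with the following properties.
\begin{enumerate}
\item[(1)]
For every $c\in\cc$, the map $T\mapsto T\circ\Phi$ restricts to an isomorphism $G_c\to G_{\sigma(c)}$.
\item[(2)]
We have $\Phi([1])=\sum_{w\in\Ell}p_{1,w}(c-c_*)[w]$.
\item[(3)]
We have $q(T\circ\Phi)=q(T)$ for every $c$ and every trace $T$ on $H_c$.
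\end{enumerate}
\end{theorem}

For translations, the equality of the ranks of $G_c$ and $G_{\sigma(c)}$ also follows from the derived equivalences of \cite{Lo3}. The main point of the theorem is (2).

\begin{proof}
We begin with the construction of $\Phi$. Consider the bimodules
$$
\bB=\bH^\sigma e\otimes_{\bU^\sigma}\bS\otimes_{\bU}e\bH,
\qquad
\bB^-=\bH e\otimes_{\bU}\bS^-\otimes_{\bU^\sigma}e\bH^\sigma.
$$
They are finitely generated as right modules. By Theorem~\ref{thm:Losev} (1), the algebras $\bH_F$, $\bH^\sigma_F$, $\bU_F$ and $\bU_F^\sigma$ are simple. So $e$ generates the unit ideal over $F$, and both pairings of the Morita context become surjective. Hence $\bB_F$ and $\bB^-_F$ are mutually inverse bimodules.

Filter $\bH$ by placing both $V$ and $\cc^*$ in degree $1$. The associated graded algebra is $\Sym(V\oplus\cc^*)\rtimes W$. Choose a good filtration on the right module $\bB$ and lift a minimal graded resolution of $\gr\bB$. We obtain a finite projective resolution
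\begin{equation}
\label{eq:resolution}
0\to E_r\otimes_{\Comp W}\bH\to\dots\to E_0\otimes_{\Comp W}\bH\to\bB\to0,
\end{equation}
where the $E_i$ are finite-dimensional right $W$-modules.

Left multiplication by $x\in\bH^\sigma$ lifts to a chain map $(x_i)$ of this resolution, unique up to homotopy. We define
$$
\Phi([x])=\sum_i(-1)^i\operatorname{Tr}(x_i)\in K,
$$
where $\operatorname{Tr}$ is the Hattori--Stallings trace of an endomorphism of a finitely generated projective module (see \cite{Bass}). The sum does not depend on the lift, is $R$-linear in $x$, and vanishes on commutators. The bimodule $\bB^-$ defines $\Phi^-:K\to K^\sigma$ in the same way. Over $F$, these two maps are the mutually inverse isomorphisms induced by a Morita equivalence. Since $K$ and $K^\sigma$ are free, they are mutually inverse over $R$.

(1) Let $M$ be a finite-dimensional $H_c$-module, regarded as an $\bH$-module. By (\ref{eq:resolution}), the spaces $M_i=\Tor_i^{\bH}(\bB,M)$ are finite-dimensional. They are $\bH^\sigma$-modules on which $R$ acts by evaluation at $c$, that is, $H_{\sigma(c)}$-modules. The Hopf trace formula gives
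$$
\tr_M\circ\,\Phi=\sum_i(-1)^i\tr_{M_i}\in G_{\sigma(c)}.
$$
The same argument applies to $\Phi^-$, and (1) follows.

(2) We compute $\Phi([1])$ in two ways. First, the trace of the identity map of $E_i\otimes_{\Comp W}\bH$ is a $\Comp$-linear combination of classes of group elements, in which $[1]$ has coefficient $\dim E_i/|W|$. Hence
$$
\Phi([1])=b_1[1]+\sum_{v\ne1}b_v[v],
\qquad b_v\in\Comp,\qquad
b_1=\frac1{|W|}\sum_i(-1)^i\dim E_i.
$$
To find $b_1$, multiply (\ref{eq:resolution}) by $e$ on the right and take ranks over the Noetherian domain $\bU_F$. Passing to associated graded modules shows that $E\otimes_{\Comp W}\bH_Fe$ has rank $\dim E$. In particular $\bH_F^\sigma e$ has rank $|W|$ over $\bU^\sigma_F$. The module $\bB_Fe$ is its image under a Morita equivalence between Noetherian domains, so it also has rank $|W|$. Thus $b_1=1$.

Write $\Phi([1])=\sum_{w\in\Ell}f_w(c)[w]$. We have $d(v)<n$ for $v\neq1$, so Proposition~\ref{prop:cocenter} (3) gives
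\begin{equation}
\label{eq:leading}
f_w(c)=p_{1,w}(c)+(\text{terms of degree}<n).
\end{equation}

Second, Proposition~\ref{prop:cocenter} (3) for $\bH^\sigma$ gives
$$
\Phi([1])=\sum_{w\in\Ell}p_{1,w}(\sigma(c))\,\Phi([w]).
$$
Therefore each $f_w$ vanishes to order at least $n$ at $c_*$. A polynomial of degree at most $n$ with this property is homogeneous of degree $n$ in $c-c_*$. By (\ref{eq:leading}), we conclude that $f_w(c)=p_{1,w}(c-c_*)$.

(3) The Koszul bimodule resolution of $\Sym(V)\rtimes W$ lifts to a bimodule resolution of $\bH_F$ with terms
$$
\bH_F\otimes_{\Comp W}(\Lambda^iV\otimes\Comp W)\otimes_{\Comp W}\bH_F.
$$
So the Hattori--Stallings class of the bimodule $\bH_F$, an element of $K_F\otimes_F K_F$, is
$$
\Delta=\frac1{|W|}\sum_{w\in W}\det{}_V(1-w)\,[w]\otimes[w^{-1}].
$$
The same formula gives the class $\Delta^\sigma$ of $\bH_F^\sigma$. The equivalence of bimodule categories $M\mapsto\bB^-_F\otimes M\otimes\bB_F$ takes $\bH^\sigma_F$ to $\bH_F$, and it induces $\Phi\otimes\Phi$ on Hattori--Stallings classes. Hence $(\Phi\otimes\Phi)(\Delta^\sigma)=\Delta$ over $F$. By freeness this holds over $R$, and we may apply $T\otimes T$.
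\end{proof}

\section{The coinvariant ring}

We now apply Theorem~\ref{thm:transfer} to the one-dimensional module.

\begin{lemma}
\label{lem:trivial}
The algebra $H_{c_1}$ has exactly one finite-dimensional simple module. It is one-dimensional, with $W$ acting trivially and $V$ acting by zero.
\end{lemma}

\begin{proof}
Since $\ell(c_1)=1$, this module exists by (\ref{eq:frame}). Let $M$ be any finite-dimensional module. Applying $\tr_M$ to (\ref{eq:ground}) with $w=1$, we get $\sum_s\tr_M(s)=N\dim M$. So every reflection acts trivially on $M$, and hence so does $W$. Then each $x\in V$ acts in the same way as its average over $W$, which is $0$.
\end{proof}

\begin{prop}
\label{prop:dimension}
If $\sigma$ is admissible, then $H_{\sigma(c_1)}$ has exactly one finite-dimensional simple module, and its dimension is $|1-\ell(\sigma^{-1}(0))|^n$.
\end{prop}

\begin{proof}
Let $T$ be the character of the module in Lemma~\ref{lem:trivial}, so that $G_{c_1}=\Int T$. By Theorem~\ref{thm:transfer} (1), the group $G_{\sigma(c_1)}$ is infinite cyclic with generator $T\circ\Phi$. So there is exactly one finite-dimensional simple module, and its character is $\pm T\circ\Phi$. The first family in Corollary~\ref{cor:traces} shows that $\sum_{w\in\Ell}p_{1,w}(c)=\ell(c)^n$. Hence Theorem~\ref{thm:transfer} (2) gives
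$$
T(\Phi([1]))=\ell(c_1-c_*)^n=(1-\ell(c_*))^n.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (A)]
Take $\sigma=\rho$ and put $c=\rho(c_1)=-2-n/N$. The point $\rho^{-1}(0)$ is the constant function $-2$, on which $\ell$ takes the value $-g$. By Proposition~\ref{prop:dimension}, $H_c$ has exactly one finite-dimensional simple module $L$, and $\dim L=(g+1)^n$.

By Corollary~\ref{cor:admissible} (1), we have $eH_ce\cong eH_{c_1}e$. So $eH_ce$ has a one-dimensional module $M_0$. The $H_c$-module $M=H_ce\otimes_{eH_ce}M_0$ is finite-dimensional, because $H_ce$ is finitely generated over $eH_ce$, and it satisfies $eM=M_0$. All its composition factors are isomorphic to $L$. Since $\dim eM=1$, it follows that $M=L$ and $\dim L^W=1$.

Let $v$ span $L^W$, and filter $L=H_cv$ by degree in $V$. Then $\gr L$ is a $W$-equivariant graded quotient of $\Sym(V)\cong\Comp[V]$. Its space of invariants is one-dimensional and lies in degree $0$. So every invariant of positive degree maps to zero in $\gr L$.
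\end{proof}

In particular $(g+1)^n$ is an integer, and so is $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (C)]
We have $\delta(s)=D(s)^2$. So the translation by $m\delta$ is admissible, by Corollary~\ref{cor:admissible} (2) with $\xi=m$. The sum of $\delta$ over $\Gamma_X\setminus\{1\}$ is $2|\Gamma_X|$, and $\sum_X|\Gamma_X|=N+N^*$. Thus $\ell(\delta)=2h$, and Proposition~\ref{prop:dimension} applies with $\sigma^{-1}(0)=-m\delta$.
\end{proof}

\section{Rational parking spaces}

This section proves Theorem~\ref{thm:main} (B), first for prime $k$ and then in general.

\subsection{The Weyl algebra in characteristic $p$}

Fix a prime $p$ not dividing $2N|W|$, and identify $\Comp$ with $\overline{\Rat}_p$. Let $\OO$ be the valuation ring of a finite extension of $\Rat_p$, which we enlarge whenever this is convenient. Let $t$ be a uniformizer and $\FF$ the residue field. Choose a $W$-stable lattice $V_\OO$ on which $\omega$ is unimodular. Since $p\nmid|W|$, the projections $\pi_s$ and $P_w$ preserve $V_\OO$.

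Put $a=a_p$, a function with values in $\OO$. For $\kappa\in t\OO$, the ordered monomials in a basis of $V_\OO$, multiplied by elements of $W$, are a basis of an $\OO$-form of $H_{\kappa a}$. The structure constants are polynomials in $\kappa$. The reduction of this form modulo $t$ is $A\rtimes W$, where $A$ is the Weyl algebra of $V_\FF$.

The algebra $A$ is Azumaya over its center $Z$. This center is the symmetric algebra on the Frobenius twist $V_\FF^{(1)}=\{x^p:x\in V_\FF\}$. The quotient $A/(V_\FF^{(1)})$ equals $\End(\bar L)$ for a module $\bar L$ of dimension $p^n$.

The algebraic group $\Sp(V_\FF)$ acts on this matrix algebra. Being simply connected, it acts on $\bar L$. As a module over a maximal torus, $\bar L$ is $\FF[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ twisted by a character. Invariance under the Weyl group determines the twist, and so the character of $\bar L$ is
$$
\prod_{j=1}^n\big(z_j^{-(p-1)/2}+\dots+z_j^{(p-1)/2}\big).
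$$
Thus $\bar L$ is an $A\rtimes W$-module with Brauer character $\chi_p$. By the Azumaya property and because $p\nmid|W|$, we have
\begin{equation}
\label{eq:Ext}
\Ext^2_{A\rtimes W}(\bar L,\bar L)\cong\Ext^2_Z(\FF,\FF)^W\cong\big(\Lambda^2V_\FF^{(1)*}\big)^W\cong\FF.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} (B) for prime $k$}

\begin{prop}
\label{prop:lift}
The algebra $H_{c_p}$ has a simple module $L_p$ with $W$-character $\chi_p$.
\end{prop}

\begin{proof}
Fix $w\in W$ with $d(w)=1$. The relation (\ref{eq:ground}) holds in the $\OO$-forms, because $V_\OO^w$ has a symplectic basis. Every $sw$ that occurs in it is elliptic. Since $p\nmid|W|$, the trace of a group element on any lift of $\bar L$ is the image of the corresponding value of $\chi_p$. So if $\bar L$ lifts to a module for the parameter $\kappa a$ over a complete local $\OO$-algebra, then (\ref{eq:ground}) and Lemma~\ref{lem:Galois} give $p\,u_p(w)=\kappa\,u_p(w)$. As $u_p(w)$ is a unit, we get
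\begin{equation}
\label{eq:kappa}
\kappa=p\quad\text{in that algebra.}
\end{equation}

In particular $\bar L$ does not lift to $\FF[\kappa]/(\kappa^2)$. The obstruction $o$ to such a lift is therefore nonzero, and it spans the group (\ref{eq:Ext}).

Suppose that we have chosen $\kappa_j\in t\OO$ and lifted $\bar L$ to a module over $\OO/t^j$ for the parameter $\kappa_ja$. For $j=1$ we may take $\kappa_1=0$. Write $*_\kappa$ for the product in the $\OO$-form of $H_{\kappa a}$. Lift the structure map of the module to an $\OO$-linear map $f$ with values in $\End(\OO^{p^n})$. Then
$$
(x,y)\mapsto t^{-j}\big(f(x*_{\kappa_j}y)-f(x)f(y)\big)\bmod t
$$
is a Hochschild $2$-cocycle. Its class in (\ref{eq:Ext}) is the obstruction to lifting the module to $\OO/t^{j+1}$. Replacing $\kappa_j$ by $\kappa_j+t^jz$ adds $\bar z\,o$ to this class, where $\bar z$ is the residue of $z$. So we can choose $\kappa_{j+1}\equiv\kappa_j\bmod t^j$ for which the obstruction vanishes.

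In the limit we obtain $\kappa\in t\OO$ and a lift of $\bar L$ over $\OO$ for the parameter $\kappa a$. By (\ref{eq:kappa}), we have $\kappa a=pa=c_p$. The resulting $H_{c_p}$-module is simple, because its reduction is absolutely simple.
\end{proof}

\begin{prop}
\label{prop:unique}
Every finite-dimensional simple $H_{c_p}$-module is isomorphic to $L_p$.
\end{prop}

\begin{proof}
Let $M$ be such a module, and let $x_1,\dots,x_{2n}$ be a basis of $V_\OO$. Enlarge $\OO$ so that $M$ and the eigenvalues of the $x_i$ on $M$ are defined over its field of fractions. Choose a nonzero $\alpha\in\OO$ of least valuation such that all eigenvalues of all $\alpha x_i$ are integral. If $\alpha$ is not a unit, then some $\alpha x_i$ has an eigenvalue that is a unit.

Let $\mathcal A\subset\End(M)$ be the $\OO$-algebra generated by $\alpha V_\OO$ and $W$. It is spanned by ordered monomials in the $\alpha x_i$ times group elements, so it is a finitely generated $\OO$-module. Choose an $\mathcal A$-stable lattice in $M$, and let $\bar M$ be its reduction modulo $t$.

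The algebra $\mathcal A/t\mathcal A$ is a quotient of $A\rtimes W$ if $\alpha$ is a unit, and of $\Sym(V_\FF)\rtimes W$ otherwise. In either case the $p$-th powers of the generators $\alpha x$ define a $W$-equivariant homomorphism $Z\to\mathcal A/t\mathcal A$, under which $Z^W$ has central image. Central idempotents of $\mathcal A/t\mathcal A$ lift to central idempotents of $\mathcal A$, and the latter are trivial because $M$ is simple. Hence the support of $\bar M$ as a $Z$-module is a single $W$-orbit in $V_\FF^{(1)*}$.

Suppose that this orbit is not $\{0\}$. An elliptic element fixes none of its points, since $p\nmid|W|$. The $W$-module $\bar M$ is induced from the stabilizer of a point of the orbit, so its Brauer character vanishes on all elliptic elements. Then $\tr_M=0$ by Proposition~\ref{prop:cocenter}, which is absurd.

So the support is $\{0\}$, and every $\alpha x_i$ acts nilpotently on $\bar M$. It follows that $\alpha$ is a unit. The composition factors of $\bar M$ are thus modules over $\End(\bar L)\rtimes W\cong\End(\bar L)\otimes\FF W$. Therefore
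$$
\tr_M(w)=\chi_p(w)\tr_E(w)\qquad(w\in W)
$$
for some complex representation $E$ of $W$. Now (\ref{eq:ground}) with $w=1$ reads
$$
np^n\dim E=\sum_{s\in S}c_p(s)\chi_p(s)\tr_E(s)=\frac{np^n}{N}\sum_{s\in S}\tr_E(s).
$$
So $W$ acts trivially on $E$. By Proposition~\ref{prop:cocenter}, $\tr_M$ is a multiple of $\tr_{L_p}$, and hence $M\cong L_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (B) for general $k$}

Let $k$ be prime to $2N|W|$. Put $a=a_k$ and $\mu=2N|W|^3$, and let $u$ be the vector of values of $u_k$ on $\Ell$. Neither $a$ nor $u$ changes when $k$ is changed by a multiple of $\mu$.

\begin{lemma}
\label{lem:translation}
The translation by $\mu a$ is admissible.
\end{lemma}

\begin{proof}
Define a class function $f$ on $\Gamma_X$ by $f(1)=0$ and $f(s)=|W|^2/(u_k(s)D(s)^2)$ for $s\neq1$. Its values are algebraic integers, because $u_k(s)$ is a unit and $D(s)^2=(1-e^{i\theta})(1-e^{-i\theta})$ divides $|W|^2$. For $j$ prime to $|W|$, the Galois automorphism raising roots of unity to the $j$-th power takes $f(s)$ to $f(s^j)$. So the inner products of $|W|f$ with the irreducible characters of $\Gamma_X$ are rational algebraic integers, and $|W|f$ is a virtual character. Since $\mu a(s)/D(s)^2=2n|W|f(s)$, Corollary~\ref{cor:admissible} (2) applies.
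\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (B)]
By Dirichlet's theorem there is a prime $p\equiv k\bmod\mu$. Let $\Phi$ be the map that Theorem~\ref{thm:transfer} attaches to the translation by $\mu a$. For $m\in\Int$, define a trace $T_m$ on $H_{(p+m\mu)a}$ by
$$
T_0=\tr_{L_p},\qquad T_{m+1}=T_m\circ\Phi.
$$
By Proposition~\ref{prop:unique} and Theorem~\ref{thm:transfer} (1), each of these algebras has exactly one finite-dimensional simple module, whose character is $\pm T_m$.

Let $\psi_m$ be the vector of values of $T_m$ on $\Ell$. We claim that $\psi_m=\pm u$ for all $m$. By Propositions~\ref{prop:lift} and \ref{prop:unique}, this holds whenever $p+m\mu$ is a prime.

Each $T_m$ restricts to a virtual character of $W$. So Theorem~\ref{thm:transfer} (3) shows that
$$
q(T_m)=\frac1{|W|}\sum_{w\text{ elliptic}}\det{}_V(1-w)\,|T_m(w)|^2
$$
is independent of $m$. The determinants are positive, so the entries of $\psi_m$ are bounded. These entries are algebraic integers in a fixed cyclotomic field. Their Galois conjugates are again entries of $\psi_m$, since $w^j$ is elliptic whenever $w$ is elliptic and $j$ is prime to $|W|$. Hence the $\psi_m$ take only finitely many values.

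We have $\psi_{m+1}=C(m)\psi_m$, where the matrix $C(m)$ is polynomial in $m$ and invertible for every $m$. Let $\Psi$ be the finite set of vectors $v$ such that $\psi_m=\pm v$ for infinitely many $m$. It contains $u$, by Dirichlet's theorem. For $v\in\Psi$, the polynomial $C(m)v$ takes some value infinitely often. So it is a constant $\beta(v)$, and $\beta(v)\in\Psi$. The map $\beta$ is injective and commutes with change of sign. Thus it is a permutation of $\Psi$, and $\psi_m=\beta^m(u)$ for all $m\in\Int$.

It follows that $\{m:\psi_m=\pm u\}=b\Int$ for some $b\ge1$. So every prime congruent to $p$ modulo $\mu$ is congruent to $p$ modulo $b\mu$. Since $\mu$ is even, Dirichlet's theorem forces $b=1$. This proves the claim.

Finally, choose $m$ with $p+m\mu=k$. By Corollary~\ref{cor:traces}, the trace on $H_{c_k}$ with elliptic values $u$ restricts to $\chi_k$ on $W$. So the simple module has $W$-character $\pm\chi_k$, and the sign is $+$ because $\chi_k(1)>0$.
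\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:character}]
For a reflection $s$ of order $2$ we have $u_{g+1}(s)=(-1)^{g/2}=-1$. Hence $c_{g+1}=-(g+1)n/N=-2-n/N$. The modules $L$ and $L_{g+1}$ are therefore isomorphic, by uniqueness.
\end{proof}

\section{Concluding remarks}

\subsection{A numerical check}

Corollary~\ref{cor:character} predicts that the trivial character occurs exactly once in $\chi_{g+1}$, which is not evident from the product formula. Consider Cohen's group $Q\cong\{\pm1\}\times U_3(3)$, of order $12096$, for which $g+1=43$. Apart from the identity, it has $63$ reflections, on which $\chi_{43}=-43^2$, and $1239$ elements with $d(w)=1$, on which $\chi_{43}=43$. Among the elliptic elements, $\chi_{43}$ equals $1$ on $3296$ and $-1$ on $7497$. The sum of all values is
$$
43^3-63\cdot43^2+1239\cdot43+3296-7497=12096,
$$
as predicted.

\subsection{Characters}

We have not determined the characters in Theorem~\ref{thm:main} (A) and (C) in general. The character in (C) is not always $w\mapsto(1+2mh)^{d(w)}$, even for complex groups and $m>0$. For example, the Shephard--Todd group $G_{13}$ has $1+2h=37$, and $\varphi_{37}$ is not a character of $G_{13}$ by \cite{IO}.

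\begin{problem}
Find a classification-free formula for the $W$-characters of the modules in Theorem~\ref{thm:main} (A) and (C).
\end{problem}

\subsection{Other values of $k$}

The coprimality condition in Theorem~\ref{thm:main} (B) is sufficient for a parking space of dimension $k^n$ to exist, but it is not necessary. This is already clear for the symmetric groups.

\begin{problem}
For a quaternionic reflection group, determine the pairs $(k,c)$ for which the trace $w\mapsto k^{d(w)}$ on $H_c$, or one of its Galois twists as in Corollary~\ref{cor:traces}, is the character of a finite-dimensional module.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFLS}
J.~Alev, M.~Farinati, T.~Lambre and A.~Solotar,
Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini,
J. Algebra {\bf 232} (2000).

\bibitem{Bass}
H.~Bass,
Euler characteristics and characters of discrete groups,
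Invent. Math. {\bf 35} (1976).

\bibitem{BEG}
Y.~Berest, P.~Etingof and V.~Ginzburg,
Finite-dimensional representations of rational Cherednik algebras,
Int. Math. Res. Not. (2003), no.~19.

\bibitem{BL}
R.~Bezrukavnikov and I.~Losev,
Etingof's conjecture for quantized quiver varieties,
Invent. Math. {\bf 223} (2021).

\bibitem{BPW}
T.~Braden, N.~Proudfoot and B.~Webster,
Quantizations of conical symplectic resolutions I: local and global structure,
Ast\'erisque {\bf 384} (2016).

\bibitem{CG}
L.~Cartaya and S.~Griffeth,
Zero fibers of quaternionic quotient singularities,
arXiv:2402.00158.

\bibitem{Cohen}
A.~M.~Cohen,
Finite quaternionic reflection groups,
J. Algebra {\bf 64} (1980).

\bibitem{CBH}
W.~Crawley-Boevey and M.~P.~Holland,
Noncommutative deformations of Kleinian singularities,
Duke Math. J. {\bf 92} (1998).

\bibitem{EG}
P.~Etingof and V.~Ginzburg,
Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism,
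Invent. Math. {\bf 147} (2002).

\bibitem{EM}
P.~Etingof and S.~Montarani,
Finite dimensional representations of symplectic reflection algebras associated to wreath products,
Represent. Theory {\bf 9} (2005).

\bibitem{Gordon}
I.~Gordon,
On the quotient ring by diagonal invariants,
Invent. Math. {\bf 153} (2003).

\bibitem{GG}
I.~Gordon and S.~Griffeth,
Catalan numbers for complex reflection groups,
Amer. J. Math. {\bf 134} (2012).

\bibitem{Griffeth}
S.~Griffeth,
The diagonal coinvariant ring of a complex reflection group,
Algebra Number Theory {\bf 17} (2023).

\bibitem{Haiman}
M.~Haiman,
Conjectures on the quotient ring by diagonal invariants,
J. Algebraic Combin. {\bf 3} (1994).

\bibitem{IO}
Y.~Ito and S.~Okada,
On the existence of generalized parking spaces for complex reflection groups,
arXiv:1508.06846.

\bibitem{KT}
S.~E.~Konstein and I.~V.~Tyutin,
The number of independent traces and supertraces on symplectic reflection algebras,
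J. Nonlinear Math. Phys. {\bf 21} (2014).

\bibitem{Lo1}
I.~Losev,
Completions of symplectic reflection algebras,
Selecta Math. {\bf 18} (2012).

\bibitem{Lo2}
I.~Losev,
Deformations of symplectic singularities and orbit method,
Selecta Math. {\bf 28} (2022).

\bibitem{Lo3}
I.~Losev,
Derived equivalences for symplectic reflection algebras,
Int. Math. Res. Not. (2021).

\bibitem{Lo4}
I.~Losev,
Harish-Chandra bimodules over quantized symplectic singularities,
Transform. Groups {\bf 26} (2021).

\bibitem{Namikawa}
Y.~Namikawa,
Poisson deformations of affine symplectic varieties, II,
Kyoto J. Math. {\bf 50} (2010).

\bibitem{SW}
J.~Stack and N.~Williams,
Posh parking spaces,
arXiv:2610.07280.

\end{thebibliography}

\end{document}
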